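\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\Fraisse}{Fra\"\i{}ss\'e}
\newcommand{\Nesetril}{Ne\v{s}et\v{r}il}
\newcommand{\Masulovic}{Ma\v{s}ulovi\'c}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\title[Homomorphism homogeneous digraphs]{The classification of homomorphism homogeneous digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
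Homomorphism homogeneity, introduced by Cameron and \Nesetril{} in 2006, requires that homomorphisms between finite substructures extend to endomorphisms. Its classification theory has concentrated on structures with a single binary relation, one kind of relation at a time. We treat an arbitrary binary relation, so that loops, single arcs and double arcs may all occur. We show that a countable digraph is homomorphism homogeneous if and only if each finite set of its vertices lies in an induced subgraph from a computable catalogue, whose members are explicitly built from finite data. The catalogue classifies the homomorphism homogeneous digraphs with finitely many distinguished vertices up to homomorphism equivalence, and it solves Lachlan's decision problem for homomorphism homogeneous digraphs. We also determine all countable polymorphism homogeneous digraphs. They form four families.
\end{abstract}
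\maketitle

\section{Introduction}

A relational structure is \emph{homogeneous} if each isomorphism between two of its finite substructures is the restriction of an automorphism. Cameron and \Nesetril{} \cite{CN} replaced isomorphisms by homomorphisms and automorphisms by endomorphisms, and called the resulting structures \emph{homomorphism homogeneous} (HH). Much of the later work has aimed at classifying the countable HH structures with one binary relation. This has been achieved for posets \cite{CL,Mas}, for tournaments with loops allowed \cite{FPP}, and, by Pavlica, Pech and Pech \cite{PPP}, for loopless oriented graphs. All these relations are antisymmetric. When double arcs are permitted, the literature offers results on finite structures \cite{CN,MNS}, and examples and necessary conditions for simple graphs \cite{AH,RS}.

In this paper the binary relation is arbitrary. Two obstacles limit the form that a classification can take. First, every countable digraph becomes HH when we add a vertex with a loop and with a double arc to every other vertex. So there is no informative list of isomorphism types. Second, recognizing the finite HH graphs with loops allowed is coNP-complete \cite{RS}. So a finite test must be expected to remain in the answer.

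Within these limits we give a complete solution. We construct a family of digraphs, called \emph{mosaics}, from finite data, and single out the \emph{admissible} ones by a finite test. Our main result (Theorem~\ref{thm:main}) says that a countable HH digraph with finitely many distinguished vertices is homomorphism equivalent to exactly one admissible mosaic of a specified shape. It also says that a countable digraph is HH exactly if each finite set of its vertices lies in an admissible mosaic. Every mosaic occurs as a union of parts of one of these representatives (Proposition~\ref{prop:occur}), so no ingredient of the construction can be dropped.

Lachlan proposed a precise test of whether a class of homogeneous structures has been classified (see \cite{LacICM,Cher}). One should be able to decide whether some member contains finitely many given finite structures and omits finitely many others. We prove that this problem is decidable for HH digraphs (Theorem~\ref{thm:decide}).

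Our starting point is the idea of \cite{PPP} to sort HH oriented graphs by their cores, which are homogeneous tournaments. The core alone says little about a general digraph: a single loop makes it trivial. We therefore take cores over finite sets of vertices. These are homogeneous structures with finitely many parts, each a tournament or a complete digraph, and the main work is to determine all such structures (Theorem~\ref{thm:mosaics}). Two cases of that theorem are known. When all parts are complete it is the classification of homogeneous multipartite graphs by Jenkinson, Truss and Seidel \cite{JTS}, see also \cite{LT}. When all parts are tournaments it falls under Cherlin's classification of homogeneous $n$-tournaments \cite{Cher}. We need both kinds of parts together, and we give a direct proof. The only classification it uses is Lachlan's list of homogeneous tournaments.

A structure is \emph{polymorphism homogeneous} (PH) if all its finite powers are HH. The countable PH simple graphs and posets were determined in \cite{PP15}, the PH tournaments with loops allowed in \cite{FPP}, and the PH loopless oriented graphs in \cite{PPP}. Theorem~\ref{thm:PH} lists all countable PH digraphs, and so covers each of these cases. No test remains in that list.

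Let us fix our terminology. A \emph{digraph} is a pair $\Gamma=(V,E)$ with $V\neq\emptyset$ and $E\subseteq V^2$. All digraphs are countable, which includes finite, and all subgraphs are induced. We write $x\to y$ for $(x,y)\in E$, and $X\to Y$ for $X\times Y\subseteq E$. Two distinct vertices have one of four \emph{joins}: no arc, a single arc in one of two directions, or a double arc. They are \emph{adjacent} in the last three cases. Tournaments and the complete digraphs $K_m$ ($m\le\omega$) have no loops. A \emph{local homomorphism} of $\Gamma$ is a homomorphism from a finite subgraph to $\Gamma$. By countability, $\Gamma$ is HH as soon as every local homomorphism extends to any one further vertex.

We use \Fraisse's theorem freely (see \cite{Hod}). An amalgam is \emph{strong} if it identifies no vertices outside the common substructure. By \cite{Lac}, the countable homogeneous tournaments are the one-vertex tournament, the cycle $C_3$, the order $\bQ$, the circular tournament $S(2)$, and the universal tournament $T^\infty$. Here $S(2)$ is a countable dense subset of a circle without antipodal pairs, with $x\to y$ if $y$ lies on the open semicircle that starts at $x$. Its finite subtournaments are called \emph{local orders}. A finite tournament is a local order if all its subtournaments on at most four vertices are \cite{Cher}.

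Section~\ref{sec:cores} introduces cores over finite sets, and Section~\ref{sec:mosaics} classifies mosaics. The HH and the PH digraphs are treated in Sections~\ref{sec:HH} and~\ref{sec:PH}. Section~\ref{sec:disc} compares the outcome with earlier classifications, and Section~\ref{sec:concl} names some remaining questions.

\section{Cores over finite sets}\label{sec:cores}

\begin{definition}
Let $A$ be a finite, possibly empty, subgraph of the digraphs under consideration. An \emph{$A$-homomorphism} is a homomorphism whose domain contains $A$ and which fixes $A$ pointwise. Two digraphs are \emph{$A$-equivalent} if there are $A$-homomorphisms between them in both directions. A digraph is an \emph{$A$-core} if each of its local $A$-homomorphisms extends to an automorphism.
\end{definition}

The existence of the core in the next proposition is a version with constants of \cite[Corollary 6.7]{PP16}, which builds on \cite{Bod}. What matters for us is that the core is still HH after the constants are forgotten.

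\begin{proposition}\label{prop:core}
Let $\Gamma$ be an HH digraph and let $A$ be a finite subgraph. Then $\Gamma$ has a subgraph $\Delta$ that is an $A$-core, is $A$-equivalent to $\Gamma$, and is HH. Any two $A$-equivalent $A$-cores are isomorphic over $A$.
\end{proposition}

\begin{proof}
Call a finite set $X\supseteq A$ of vertices \emph{tight} if every $A$-homomorphism $X\to\Gamma$ is an embedding. Every finite $X\supseteq A$ has a tight $A$-homomorphic image: take an image with the fewest vertices and, subject to this, the most arcs. Since $\Gamma$ is HH, a subset of a tight set is tight if it contains $A$.

Let $X\subseteq Y$ and $Z$ be tight, and let $f\colon X\to Z$ be an embedding over $A$. Extend $f$ to an endomorphism $g$, and let $t$ be an $A$-homomorphism from $g(Y)\cup Z$ onto a tight set. Then $t\circ g$ embeds $Y$ and $t$ embeds $Z$, so we have an amalgam. Thus the tight sets, with the vertices of $A$ named, form an amalgamation class. Let $\Delta$ be its \Fraisse{} limit.

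The finite subgraphs of $\Delta$ that contain $A$ embed into $\Gamma$ over $A$. As $\Gamma$ is HH, we can build an $A$-homomorphism $\Delta\to\Gamma$ vertex by vertex. It is an embedding by tightness, so we may assume $\Delta\subseteq\Gamma$. Each local $A$-homomorphism of $\Delta$ is an embedding, and hence $\Delta$ is an $A$-core.

Let $f\colon X\to\Delta$ be an $A$-homomorphism with $X\subseteq\Gamma$ finite, and let $v\in\Gamma$. Extend $f$ to an endomorphism $g$ of $\Gamma$, and let $t$ be an $A$-homomorphism from $f(X)\cup\{g(v)\}$ onto a tight set. On the tight set $f(X)$ the map $t$ is an embedding. So there is an embedding $s$ of the image of $t$ into $\Delta$ such that $s\circ t$ fixes $f(X)$ pointwise. Then $s\circ t\circ g$ extends $f$ to $v$.

It follows that for every finite $Y\subseteq\Delta$ there is a homomorphism $\rho\colon\Gamma\to\Delta$ that fixes $A\cup Y$ pointwise. In particular $\Delta$ is $A$-equivalent to $\Gamma$. If $h$ is a local homomorphism of $\Delta$ with image $Y$, and $g$ extends it to $\Gamma$, then the restriction of $\rho\circ g$ extends it to $\Delta$. So $\Delta$ is HH.

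Finally, consider $A$-homomorphisms in both directions between two $A$-cores. Their composites are embeddings, so they are embeddings themselves. The two cores have the same age over $A$, and \Fraisse's theorem applies.
\end{proof}

The classification now splits into two steps.
\begin{description}
\item[Step 1] Determine all $A$-cores.
\item[Step 2] Determine which of them are HH.
\end{description}
For Step 1 it helps to forget where the partition into types over $A$ came from.

\begin{definition}
A \emph{mosaic} is a digraph with a partition into finitely many non-empty \emph{parts} such that the following hold.
\begin{enumerate}[label=(M\arabic*)]
\item Every part is a single vertex (with or without a loop), a complete digraph, or a tournament.
\item Any two distinct parts $X,Y$ are \emph{uniform} or \emph{mixed}. The first means that all pairs in $X\times Y$ have the same join. The second means that they are all joined by single arcs and that both directions occur.
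\item Every part-preserving isomorphism between finite subgraphs extends to a part-preserving automorphism.
\end{enumerate}
A mosaic is \emph{separated by $A$} if each vertex of $A$ is a part and, for every vertex $x$, each local $A$-homomorphism with domain $A\cup\{x\}$ keeps $x$ in its part.
\end{definition}

\begin{proposition}\label{prop:sep}
The $A$-cores are exactly the digraphs of the mosaics separated by $A$. Such a mosaic has at most $|A|+2\cdot4^{|A|}$ parts.
\end{proposition}

\begin{proof}
Let $\Delta$ be an $A$-core. Make each vertex of $A$ a part, and partition the other vertices by their joins to $A$ and the presence of a loop. A part-preserving local homomorphism, together with the identity on $A$, is an $A$-homomorphism. So it extends to an automorphism, which gives (M3), and in particular it is an embedding. It follows that the joins between two given parts, or within one part, are incomparable under inclusion. Moreover, two vertices of one part cannot be identified, so they are adjacent and have no loops. This gives (M1) and (M2). The mosaic is separated by $A$ because automorphisms fixing $A$ preserve the parts.

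Conversely, in a mosaic separated by $A$ every local $A$-homomorphism preserves parts. It is an embedding by (M1) and (M2), and it extends to an automorphism by (M3). Vertices outside $A$ from different parts differ in their joins to $A$ or in having a loop, which gives the bound.
\end{proof}

\section{Mosaics}\label{sec:mosaics}

A \emph{configuration} is a finite digraph whose vertices are labelled by the parts of a mosaic, or by indices that stand for them. It is \emph{allowed} if it embeds into the mosaic in accordance with the labels. We first describe the mosaics and then prove that there are no others.

\begin{definition}\label{def:blue}
A \emph{basic blueprint} on a finite index set $I$ consists of the following data.
\begin{itemize}
\item A partition of $I$ into \emph{blocks}, each of type $K_\omega$, $T^\infty$, $\bQ$ or $S(2)$. Blocks of the first two types are singletons. Within a block of one of the last two types, some pairs $\{i,j\}$ are marked as \emph{reversed}, where $i=j$ is permitted.
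\item For each pair of indices from different blocks, either a prescribed join or the mark \emph{free}.
\item A set $\cF$ of tournaments, each on a set of at least three pairwise free indices, that satisfies the following condition.
\end{itemize}
\begin{enumerate}[label=(Q)]
\item If $F_0,F_1\in\cF$ both contain $i,j$ and orient this pair differently, then their vertex sets are $\{i,j,k\}$ and $\{i,j,l\}$ with $k\ne l$. Moreover, $\cF$ has members on $\{i,k,l\}$ and on $\{j,k,l\}$ that agree with $F_0$ and $F_1$ on the pairs $ik,il,jk,jl$, and that differ from each other on $kl$.
\end{enumerate}
The \emph{class} of the blueprint consists of the loopless configurations with labels in $I$ that satisfy (a)--(c).
\begin{enumerate}[label=(\alph*)]
\item After turning round the arcs that belong to reversed pairs, the vertices with labels in one block induce a complete digraph, a tournament, a transitive tournament or a local order, for the types $K_\omega$, $T^\infty$, $\bQ$, $S(2)$ respectively.
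\item Vertices with labels in different blocks have the prescribed join, and are joined by a single arc if their labels form a free pair.
\item The labelling maps no subgraph isomorphically onto a member of $\cF$.
\end{enumerate}
\end{definition}

The four triangles in (Q) correspond to the omission quartets of \cite{JTS}.

The class of a basic blueprint has strong amalgamation. It suffices to amalgamate two one-vertex extensions $C\cup\{x\}$ and $C\cup\{y\}$. If the labels of $x,y$ lie in one block, amalgamate within the block. If their join is prescribed, use it. In these cases no member of $\cF$ involves both labels. If the pair is free, then one of its two directions works. Otherwise the two violations of (c) would give vertices $c,d\in C$ with labels $k,l$ as in (Q), and one of $\{x,c,d\}$ and $\{y,c,d\}$ would already violate (c). The \Fraisse{} limit of the class is therefore a mosaic with infinite parts.

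Two operations produce further mosaics.
\begin{description}
\item[Adding a finite part] Add a single vertex (with or without a loop), a copy of $C_3$, or a finite complete digraph. Make it uniform with each old part, in any way.
\item[Duplicating] Let $X$ be a complete part with $|X|\ge2$. Add a complete part $X'=\{x'\mid x\in X\}$. Put single arcs $x\to x'$ and $y'\to x$ for all distinct $x,y\in X$, or the reverses of all these. If another part $Y$ is uniform with $X$, make it uniform with $X'$ in any way. If $Y$ is mixed with $X$, copy the arcs between $X$ and $Y$ to $X'$ and $Y$, or copy the reverses of all of them.
\end{description}
The first operation plainly preserves (M3). For the second, call $x$ the \emph{original} of $x'$, and call each old vertex its own original. The parts and the join of two vertices determine whether their originals coincide, and if not, how they are joined. So a part-preserving local isomorphism induces one on the originals. This extends to an automorphism of the old mosaic, which also acts on $X'$.

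A \emph{blueprint} is a basic blueprint, possibly on the empty set, followed by finitely many of these operations. The aim of this section is the following result.

\begin{theorem}\label{thm:mosaics}
Every mosaic is given by a blueprint.
\end{theorem}

Let $M$ be a mosaic and let $G$ be its group of part-preserving automorphisms. The following consequences of (M3) are used throughout.

The group $G$ is transitive on each part and on its two-element subsets. So it is \emph{primitive} there: the only invariant equivalence relations on a part are the trivial ones. Each part is homogeneous, so an infinite part is $K_\omega$, $\bQ$, $S(2)$ or $T^\infty$. For parts $X,Y$, the orbits on pairs of distinct vertices in $X\times Y$ correspond to the joins, so there are at most two.

If $X$ and $Y$ are mixed, then each $y\in Y$ \emph{splits} $X$ into two non-empty sets, its in-neighbours and its out-neighbours. These sets are not $G$-invariant. Hence, by primitivity, distinct vertices of $Y$ have distinct sets of out-neighbours in $X$.

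For a finite set $B$ of vertices let $G_B$ be its pointwise stabilizer. The orbits of $G_B$ outside $B$ are the \emph{$B$-parts}. They arise by subdividing the parts according to the joins to $B$, and they are the parts of a mosaic $M_B$ with group $G_B$. Passing to $M_B$ is called \emph{naming} $B$.

\subsection*{Finite parts and duplicates}

\begin{lemma}\label{lem:dup}
Let $X,Y$ be mixed parts, and suppose that one of the two sets into which $y\in Y$ splits $X$ is finite. Then $X$ and $Y$ are complete, there is a $G$-equivariant bijection between them, and $Y$ is a duplicate of $X$.
\end{lemma}

\begin{proof}
Let $F_y$ be the finite set, or one of least size if both are finite. We make the same choice between in- and out-neighbours for all $y\in Y$. The sets $F_y$ are distinct, and by (M3) they are all the copies of one finite digraph in $X$. Any two of them meet in the same number of vertices, since $G$ is transitive on the two-element subsets of $Y$.

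If $|F_y|\ge2$, then $X$ is infinite, or complete with $|X|\ge2|F_y|$. In each case $F_y$ has a disjoint copy, and also a different copy that meets it. Hence $|F_y|=1$, and we have an equivariant bijection $Y\to X$. So $G$ has just two orbits on $X\times X$ and on $Y\times Y$, and both parts are complete. For any third part $Z$, the bijection matches the orbits on $Y\times Z$ with those on $X\times Z$. This says that $Y$ is a duplicate.
\end{proof}

Call a mosaic \emph{reduced} if its parts are infinite and, for mixed parts $X,Y$, each $y\in Y$ splits $X$ into two infinite sets. Deleting parts from a mosaic leaves a mosaic, or nothing. We delete duplicates as long as Lemma~\ref{lem:dup} applies. Then each finite part is uniform with all other parts, and we delete the finite parts. So it suffices to prove Theorem~\ref{thm:mosaics} for reduced mosaics. \emph{From now on $M$ is reduced.}

\begin{lemma}\label{lem:strong}
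All $B$-parts are infinite. Hence every $M_B$ is reduced, and the allowed configurations have strong amalgamation.
\end{lemma}

\begin{proof}
Otherwise there are $B$ and $c$ such that all $B$-parts are infinite, but some $B$-part $X'$ contains a finite $(B\cup\{c\})$-part. Let $Y'$ be the $B$-part of $c$. Naming a vertex of $K_\omega$, $\bQ$, $S(2)$ or $T^\infty$ divides the remaining vertices into infinite sets, so $Y'\ne X'$. By Lemma~\ref{lem:dup}, applied in $M_B$, both are complete and there is a $G_B$-equivariant bijection $f\colon Y'\to X'$. The parts $X\supseteq X'$ and $Y\supseteq Y'$ of $M$ are then complete, distinct and mixed.

Take distinct $y,z\in Y'$. For each $u\in Y\setminus\{y,z\}$, some element of $G_{B\cup\{u\}}$ maps $y$ to $z$, and so maps $f(y)$ to $f(z)$. Thus $f(y)$ and $f(z)$ are joined differently to at most two vertices of $Y$. The same then holds for any two vertices of $X$. But $x\in X$ splits $Y$ into two infinite sets, and some $g\in G$ maps three in-neighbours of $x$ in $Y$ to three out-neighbours. Then $x$ and $gx$ differ on three vertices, a contradiction.
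\end{proof}

All amalgams in the rest of this section are strong.

\subsection*{Ordered parts}
Call a part $X$ \emph{ordered} if it is $\bQ$ or $S(2)$. We view it as a dense subset of a space $\bS$, the real line or the circle. Two points of $\bS$ are \emph{in general position} if they are neither equal nor antipodal. The rule that defines $X$ then gives a \emph{geometric arc} between them. A \emph{half} is an open ray or an open semicircle, and $H^*$ denotes the half opposite to $H$.

The action of $G$ on $X$ extends to an action on $\bS$ by orientation-preserving homeomorphisms, which preserve antipodal pairs and geometric arcs. Every orbit in $\bS$ is dense. Indeed, each point lies between the ends of some arc of $X$, and this arc can be moved into any interval. Note also that $D\subseteq X$ is dense exactly if for each arc $x\to y$ of $X$ there is $z\in D$ with $x\to z\to y$. So density depends only on the tournament $X$.

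\begin{lemma}\label{lem:half}
Suppose that $y\notin X$ splits the ordered part $X$ into two sets that are not both dense. Then these sets are $X\cap H$ and $X\cap H^*$ for some half $H$.
\end{lemma}

\begin{proof}
Let the sets be $X_0,X_1$, with $X_0$ not dense, and let $O$ be the complement of the closure of $X_0$. It is $G_{\{y\}}$-invariant and meets the orbit $X_1$, so $X_1=X\cap O$. The components of $O$ give an invariant equivalence relation on $X_1$ with infinite classes. By primitivity in $M_{\{y\}}$, the set $O$ is an interval. As $X_0$ is infinite, $X_1$ is not dense either, and $X_0$ is also cut out by an open interval.

On the line we are done. On the circle, $G_{\{y\}}$ fixes the ends of the two intervals, and hence their antipodes. An interval longer than a semicircle would contain such a fixed point, contrary to the transitivity of $G_{\{y\}}$ on $X_0$ and on $X_1$.
\end{proof}

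Say that a part $Y$ is \emph{linked} with the ordered part $X$ if $Y=X$, or if the vertices of $Y$ split $X$ as in Lemma~\ref{lem:half}. This corresponds to shuffling in \cite{Cher}, and to the intertwining of orders in \cite{Sim}.

\begin{lemma}\label{lem:block}
The parts linked with an ordered part $X$ are ordered and linked with each other. The allowed configurations on their union $\Omega$ are those of a block of type $\bQ$ or $S(2)$.
\end{lemma}

\begin{proof}
Define $\pi\colon\Omega\to\bS$ as the identity on $X$. For $y\notin X$ let $\pi(y)$ be the common end of the two rays, or the point where the semicircle of out-neighbours of $y$ starts. This map is equivariant, so the image of each part is dense.

Call $y,z\in\Omega$ equivalent if $\pi(y)$ and $\pi(z)$ are not in general position. By primitivity this relation is equality on each part $Y$. The geometric arcs then show that $G$ has at least three orbits on $Y\times Y$. If vertices of different parts $Y,Z$ were equivalent, we would obtain an equivariant bijection $Y\to Z$, and so three orbits on $Y\times Z$. Hence any two vertices of $\Omega$ have images in general position.

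For parts $Y,Z\subseteq\Omega$, possibly equal, the geometric arcs divide the pairs of distinct vertices in $Y\times Z$ into two non-empty invariant sets. These are the two orbits. So the arcs between $Y$ and $Z$ are the geometric ones, or the reverses of all of them. The assertions follow from the density of the images.
\end{proof}

The ordered parts thus fall into disjoint classes, whose unions we call \emph{ordered blocks}.

\begin{lemma}\label{lem:dense}
If a finite set $C$ is disjoint from the block of the ordered part $X$, then every $C$-part in $X$ is dense.
\end{lemma}

\begin{proof}
Let $C$ be a minimal counterexample. By the definition of linked parts, $|C|\ge2$. Choose distinct $c,d\in C$ and put $B=C\setminus\{c,d\}$. Let $X'\subseteq X$ be a $B$-part that contains a non-dense $C$-part. By minimality, each of $c$ and $d$ splits $X'$ into two dense sets. Describe these splittings by maps $u,v\colon X'\to\{0,1\}$, chosen so that $\{u=v=0\}$ is non-empty and not dense.

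Apply Lemma~\ref{lem:half} to $\{v=0\}$ in $M_{B\cup\{d\}}$ and to $\{u=0\}$ in $M_{B\cup\{c\}}$. In both cases $\{u=v=0\}$ is cut out by a half. It is the same half $H$, namely the interior of the closure of this set. So $\{u=1,v=0\}$ and $\{u=0,v=1\}$ are dense subsets of $H^*$. Lemma~\ref{lem:half}, applied to $\{v=1\}$, now puts $\{u=v=1\}$ into $H$. Thus $X'\subseteq H\cup H^*$, with $u=v$ on $H$ and $u\ne v$ on $H^*$.

The orbits of $G_{B\cup\{d\}}$ on $\bS$ are dense, so this group contains some $g$ with $gH\notin\{H,H^*\}$. The splitting by $gc$ is described by $u'=u\circ g^{-1}$, and $u\neq u'$ holds exactly on the points of $X'$ in
\[
(H\cap gH^*)\cup(H^*\cap gH).
\]
This is a bounded interval of the line, or a pair of antipodal intervals shorter than semicircles. So $gc$ splits the part $\{u=0\}$ of $M_{B\cup\{c\}}$ in a way that Lemma~\ref{lem:half} excludes.
\end{proof}

\begin{lemma}\label{lem:univ}
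If a part $X$ is isomorphic to $T^\infty$, then so is every $B$-part in $X$.
\end{lemma}

\begin{proof}
By induction we may assume $B=\{c\}$. The claim is clear unless $c$ lies in a part $Y$ that is mixed with $X$. In any partition of $T^\infty$ into two sets, one set is isomorphic to $T^\infty$. Suppose that in the splitting by $c$ the other set, $U_c$, is not. Then $U_c$ is ordered. For $y=gc$ put $U_y=gU_c$.

In $M_{\{c\}}$, the part $X\setminus U_c$ is not ordered, so it is not linked with $U_c$. We claim that no part $Y'\subseteq Y$ of $M_{\{c\}}$ is linked with $U_c$ either. Otherwise $Y'$ is ordered, so $Y$ is ordered and $Y'$ is a half of it. A vertex $x\in U_c$ splits $Y'$ into two intervals, so it splits $Y$ into sets that are not both dense. Then $X$ is linked with $Y$ in $M$, although $X$ is not ordered. This proves the claim.

Since $M$ is reduced, there is $d\in Y\setminus\{c\}$ with $D=U_c\cap U_d\ne\emptyset$. We have $U_c\neq U_d$, and by symmetry we may take $w\in U_d\setminus U_c$. By Lemma~\ref{lem:dense} in $M_{\{d\}}$, the set $D$ is dense in $U_d$. As $w$ lies in the ordered tournament $U_d$, its out-neighbours in $D$ form a half of $D$. So they are a non-empty $\{c,d,w\}$-part that is not dense in $D$, and hence not in $U_c$. This contradicts Lemma~\ref{lem:dense} in $M_{\{c\}}$.
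\end{proof}

\subsection*{Forced arcs}
In this subsection $M$ is a reduced mosaic all of whose parts are $K_\omega$ or $T^\infty$. By Lemmas~\ref{lem:strong} and~\ref{lem:univ}, naming vertices preserves this assumption.

We write $abc$ for the subconfiguration on the vertices $a,b,c$, and similarly for other sets. If $uv$ is a single arc of $F$, then $F^{uv}$ denotes $F$ with this arc reversed. A pair is \emph{forced} in an allowed configuration $F$ if no allowed configuration differs from $F$ in this pair only. A pair that is forced in a subconfiguration of $F$ is forced in $F$. If two labels admit more than one join, then they admit exactly the two single arcs. So amalgamation gives the following.
\begin{enumerate}[label=($\dagger$)]
\item If $F$ is not allowed, but $F-u$, $F-v$ and $uv$ are, then $uv$ is a single arc and $F^{uv}$ is allowed.
\end{enumerate}

\begin{lemma}\label{lem:adj}
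Let $x,y,z$ be distinct. If $xy$ and $xz$ are forced in $F$, then $xy$ is forced in $F-z$.
\end{lemma}

\begin{proof}
Embed $F$ into $M$ and name its other vertices, so that $F=xyz$. Let $X$ and $Z$ be the parts of $x$ and $z$. Suppose that the pair $xy$ is not forced in $F-z$. Then infinitely many vertices of $X$ are joined to $y$ in each of the two directions. Since both pairs are forced in $F$, a vertex of $X\setminus\{y,z\}$ agrees with $x$ on $y$ if and only if it agrees with $x$ on $z$. In particular, either $X$ and $Z$ are mixed, or $X=Z\cong T^\infty$.

Take $z'\ne z$ in the $\{y\}$-part of $z$. Then $z$ and $z'$ have the same joins to all of $X\setminus\{y,z,z'\}$. The $\{z,z'\}$-parts are infinite, so they have the same joins to all of $X\setminus\{z,z'\}$. This is impossible for mixed parts, and it is impossible within $T^\infty$.
\end{proof}

\begin{lemma}\label{lem:twin}
Let $x,y$ be distinct vertices of a configuration $F$ with the same label, and let $F-x$, $F-y$ and $xy$ be allowed. If $x$ and $y$ are joined differently to at most two other vertices, then $F$ is allowed.
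\end{lemma}

\begin{proof}
Suppose not. By ($\dagger$) the pair $xy$ is a single arc and is forced in $F^{xy}$, say as $x\to y$. Embed $F^{xy}$ into $M$ and name the vertices on which $x$ and $y$ agree. Then $x$ and $y$ lie in one part $X\cong T^\infty$. Some vertex besides $x,y$ remains, since otherwise $F\cong F^{xy}$.

Suppose that just one vertex $c$ remains. It divides $X\setminus\{c\}$ into two non-empty sets, and all arcs between them have the same direction. But $X\setminus\{c\}$ is strongly connected. This proves the lemma, in every mosaic considered here, when $x$ and $y$ differ on at most one vertex.

Suppose that two vertices $c,d$ remain. Encode the joins of a vertex of $X$ to $(c,d)$ by $\{0,1\}^2$, so that $x$ has code $(0,0)$ and $y$ has code $(1,1)$. By the case already proved, there is $y'\in X\setminus\{c,d\}$ that agrees with $y$ on $c$ and satisfies $y'\to x$. Its code is not $(1,1)$, so it is $(1,0)$. Likewise the code $(0,1)$ occurs.

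Let $K$ be a configuration on $c,c',d,d'$ in which $c'$ has the label of $c$, the vertex $d'$ has the label of $d$, and each of $c,c'$ is joined to each of $d,d'$ as $c$ is to $d$. Fix allowed joins for $cc'$ and $dd'$. Attach to $K$ a vertex $u$ with label $X$ and arbitrary codes over $(c,d)$ and $(c',d')$. All four codes occur, so $ucd$, $uc'd$, $ucd'$ and $uc'd'$ are allowed. By the case already proved, $ucc'd$ and $ucc'd'$ are allowed, and then so is $K\cup\{u\}$.

Attach $u_1$ with codes $(0,0),(1,1)$ and $u_2$ with codes $(1,1),(0,0)$, and amalgamate over $K$. The vertices $c,d$ force $u_1\to u_2$, and $c',d'$ force $u_2\to u_1$, a contradiction.
\end{proof}

A \emph{square over $B$} is a labelled set $B\cup\{a,b,c,d\}$ in which all joins except those of $ab$ and $cd$ are specified, and in which $B\cup\{u,v\}$ is allowed for all $u\in\{a,b\}$ and $v\in\{c,d\}$. It is \emph{blocked} if it has no allowed completion. Both $B\cup\{a,b,c\}$ and $B\cup\{a,b,d\}$ have allowed completions, and two completions that agree on $ab$ can be amalgamated. So in a blocked square each of the two has exactly one allowed completion, and they make $ab$ a single arc in opposite directions. The same holds for $cd$.

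The next lemma is the central step. It plays the role of the non-complication theorem of \cite{JTS,LT}.

\begin{lemma}\label{lem:square}
A blocked square over $B$ remains blocked when $B$ is deleted.
\end{lemma}

\begin{proof}
Delete one vertex at a time and name the others. So we may assume $B=\{e\}$. Suppose that $abcd$ has an allowed completion. Fix it, and let $W$ be the resulting configuration on all five vertices. Subconfigurations below are taken in $W$.

All triangles of $W$ are allowed, because over $e$ both directions of $ab$ and of $cd$ are possible. Exactly one of $abce$, $abde$ is allowed, and exactly one of $acde$, $bcde$. Exchanging $c$ with $d$, or $a$ with $b$, we may assume that
\[
abde \text{ and } acde \text{ are allowed,}\qquad abce \text{ and } bcde \text{ are not.}
\]
Then $ab$ is forced in $abde$, and $cd$ is forced in $acde$. By ($\dagger$), all pairs in $abce$ and in $bcde$ are single arcs, and reversing any one of them makes the configuration in question allowed.

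\smallskip\noindent\textbf{Claim.} One of the pairs $ce$, $de$ is forced in $acde$.

Suppose not. Let $e_1$ be a copy of $e$ whose arc to $d$ is reversed, and let $e_2$ be a copy whose arc to $c$ is reversed. Then $acde_i$ and $bcde_i$ are allowed for $i=1,2$. Fix an allowed join for $e_1e_2$. By Lemma~\ref{lem:twin}, both $acde_1e_2$ and $bcde_1e_2$ are allowed. Amalgamate them over $cde_1e_2$. If $ab$ is joined as in $W$, then $abce_1$ is a copy of $abce$. Otherwise $abde_2$ differs from $abde$ exactly in the forced pair $ab$. Both are impossible, which proves the claim.

\smallskip
By the claim and Lemma~\ref{lem:adj}, the pair $cd$ is forced in $acd$, and in addition $de$ is forced in $ade$ or $ce$ is forced in $ace$. Our assumptions are invariant under the permutation $(a\,d)(b\,c)$, so $ab$ is forced in $abd$.

\smallskip\noindent\textbf{Case 1.} The pair $de$ is forced in $ade$. Then $ac$ is forced in $abcd$. Otherwise we could amalgamate $(abcd)^{ac}$ and $(abce)^{ac}$ over their common triangle. The pair $de$ would be joined as in $W$, and the amalgam would contain $bcde$. Now $ab$ and $ac$ are both forced in $abcd$, so $ac$ is forced in $acd$ by Lemma~\ref{lem:adj}. As $cd$ is also forced in $acd$, the same lemma shows that $cd$ is forced in the configuration $cd$ itself. But $(bcde)^{cd}$ is allowed, a contradiction.

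\smallskip\noindent\textbf{Case 2.} The pair $ce$ is forced in $ace$. The triangles $(abc)^{ab}$ and $(abe)^{ab}$ are allowed, since $(abce)^{ab}$ is. Amalgamate the first with $bcd$ over $bc$, and the second with $bde$ over $be$. As $ab$ is forced in $abd$, in both amalgams the join of $ad$ differs from that in $W$. At most two joins are possible, so the amalgams agree on $\{a,b,d\}$. Amalgamate them over this set. The pair $ce$ must be joined as in $W$, so the result contains $bcde$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:conflict}
Let $C\cup\{a,b\}$ and $D\cup\{a,b\}$ be allowed configurations, with $C\cap D=\emptyset$, in which $ab$ is forced as a single arc in opposite directions. Then for some $c\in C$ and $d\in D$ the square on $a,b,c,d$ over the empty set is blocked.
\end{lemma}

\begin{proof}
Suppose not. Write $C=\{c_1,\dots,c_r\}$, $D=\{d_1,\dots,d_s\}$ and $Z_{i,j}=\{c_1,\dots,c_i,d_1,\dots,d_j\}$. We choose the joins $c_id_j$ in lexicographic order so that $Z_{i,j}\cup\{a\}$ and $Z_{i,j}\cup\{b\}$ are allowed. For $i=0$ or $j=0$ this holds by assumption. At step $(i,j)$ the vertices $a,b,c_i,d_j$ form a square over $Z_{i-1,j-1}$. It is not blocked, by Lemma~\ref{lem:square}, and we take the join $c_id_j$ from an allowed completion. At the end we amalgamate $a$ and $b$ over $Z_{r,s}$. Then $C$ and $D$ impose opposite directions on $ab$, a contradiction.
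\end{proof}

\begin{proposition}\label{prop:plain}
A reduced mosaic without ordered parts is given by a basic blueprint.
\end{proposition}

\begin{proof}
First, an arc $ab$ within a part $T^\infty$ is never forced. If it were forced in $F$, we could apply Lemma~\ref{lem:conflict} to $F$ and a copy of $F$ in which $a$ and $b$ are exchanged. So $ab$ would be forced in a triangle, contrary to Lemma~\ref{lem:twin}.

Let $\cF$ consist of the minimal non-allowed configurations with at least three vertices. By ($\dagger$), every pair $uv$ in $F\in\cF$ is a single arc and is forced in $F^{uv}$. Both of its directions are allowed as two-vertex configurations. So the labels of $u$ and $v$ are distinct mixed parts. We declare the mixed pairs of parts free, and regard $F$ as a tournament on its labels.

It remains to verify (Q). Suppose that $F_0,F_1\in\cF$ orient $ab$ differently. Apply Lemma~\ref{lem:conflict} to copies of $F_0^{ab}$ and $F_1^{ab}$ that share only $a$ and $b$. We get $c$ in $F_0$ and $d$ in $F_1$ such that the square on $a,b,c,d$ is blocked. Then the triangles $abc$ of $F_0$ and $abd$ of $F_1$ are not allowed, so they are all of $F_0$ and $F_1$. One direction of $cd$ is excluded in $acd$ and the other in $bcd$. These two triangles belong to $\cF$, since all their pairs are allowed. In particular $c$ and $d$ have different labels.
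\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mosaics}]
Let $M$ be any reduced mosaic. Let $F$ be an allowed configuration and $\Omega$ an ordered block. Replace $F\cap\Omega$ by any allowed configuration on the same labelled vertices. We claim that the result is allowed. Embed $F$ into $M$ and put $C=F\setminus\Omega$. Embed the new configuration separately into $\Omega$. By Lemma~\ref{lem:dense}, each of its vertices can be moved slightly into the required $C$-part, and small moves do not change geometric arcs. This proves the claim.

\emph{Flatten} a configuration by putting double arcs between all distinct vertices in the same ordered block. The flattenings of allowed configurations have strong amalgamation. Indeed, given an amalgamation diagram, choose for each ordered block one allowed configuration on all vertices of the diagram with labels in that block. By the claim, this turns both factors into allowed configurations. Amalgamate these and flatten again.

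The \Fraisse{} limit of the flattenings is a reduced mosaic without ordered parts, so it has a basic blueprint by Proposition~\ref{prop:plain}. Two parts from one ordered block of $M$ are uniform there, so no member of $\cF$ involves both. By the claim, a configuration is allowed in $M$ exactly if its flattening belongs to the class of this blueprint and its restriction to each ordered block is allowed. By Lemma~\ref{lem:block}, restoring the ordered blocks gives a basic blueprint for $M$.
\end{proof}

\section{Homomorphism homogeneous digraphs}\label{sec:HH}

We come to Step 2. Let $M$ be a mosaic with $n$ parts. Let $m$ be the largest size of a finite part, with $m=0$ if there is none, and put $b=\max\{n,4,m+1\}$.

\begin{lemma}\label{lem:bound}
A configuration is allowed if all its subconfigurations with at most $b$ vertices are. Whether it is allowed can be decided from a blueprint of $M$.
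\end{lemma}

\begin{proof}
By Theorem~\ref{thm:mosaics} we may follow a blueprint. For a basic blueprint use (a)--(c). A finite part adds conditions on pairs and on at most $m+1$ vertices.

Consider a duplication, and a configuration $F$ whose subconfigurations with at most $b$ vertices are allowed. The conditions on triples ensure that each vertex labelled $X'$ is matched with at most one vertex labelled $X$ and conversely, and that matched vertices have corresponding joins to all others. So replacing vertices by their originals gives a well-defined configuration for the old mosaic. Its subconfigurations with at most $b$ vertices are allowed. By induction it is allowed, and hence so is $F$. All these steps are effective.
\end{proof}

\begin{definition}
The mosaic $M$ is \emph{admissible} if the following holds. Whenever $X\cup\{v\}$ and $Y$ are allowed configurations with $|X|\le nb$, and $h\colon X\to Y$ is a surjective homomorphism of the unlabelled digraphs, $h$ extends to a homomorphism from $X\cup\{v\}$ to an allowed configuration that consists of $Y$ and at most one more vertex.
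\end{definition}

This condition concerns only the allowed configurations with at most $nb+1$ vertices. By Lemma~\ref{lem:bound} it is a finite test on the blueprint.

\begin{proposition}\label{prop:test}
The digraph of a mosaic is HH if and only if the mosaic is admissible.
\end{proposition}

\begin{proof}
By (M3), admissibility says that every local homomorphism on at most $nb$ vertices extends to any further vertex. So it is necessary.

Conversely, suppose that a local homomorphism $h$ with domain $X$ does not extend to $v$. We may assume that all vertices of $X$ are adjacent to $v$. For each part $P$ we find $X_P\subseteq X$ with $|X_P|\le b$ such that the restriction of $h$ to $X_P$ has no extension that maps $v$ into $P$. The union of the sets $X_P$ then shows that $M$ is not admissible.

If $P$ is a single vertex, one violated arc or loop suffices. Otherwise $P$ has no loops, and we may assume that $v$ has none. For $x\in X$ consider the vertices $w\in P$ for which $x\mapsto h(x)$, $v\mapsto w$ is a homomorphism. If there are none, take $X_P=\{x\}$. If there are some, they differ from $h(x)$, and by (M1) and (M2) they all have the same join to $h(x)$. If two vertices of $X$ with the same image demand different joins, take these two.

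In the remaining case the demanded joins define a configuration on $h(X)\cup\{w\}$, with $w$ labelled $P$. It is not allowed, since otherwise (M3) would give an extension of $h$. By Lemma~\ref{lem:bound} it has a non-allowed subconfiguration with at most $b$ vertices. Let $X_P$ contain one preimage of each of its vertices other than $w$.
\end{proof}

Putting the two steps together, we obtain the classification. Recall that by Theorem~\ref{thm:mosaics} the mosaics in it are exactly the structures given by blueprints.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Let $A$ be a finite digraph. Every countable HH digraph that contains $A$ is $A$-equivalent to exactly one admissible mosaic separated by $A$, up to isomorphism over $A$, and contains this mosaic as a subgraph. All these mosaics are HH. They have at most $|A|+2\cdot4^{|A|}$ parts, and so fall into finitely many families whose only parameters are the sizes of the finite complete parts.
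\item A countable digraph is HH if and only if every finite set of its vertices lies in a subgraph isomorphic to an admissible mosaic.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (1) follows from Propositions~\ref{prop:core}, \ref{prop:sep} and~\ref{prop:test} and Theorem~\ref{thm:mosaics}. It gives the ``only if'' part of (2). For the converse, let $h$ be a local homomorphism and $v$ a vertex. Some admissible mosaic contains $v$ and the domain and image of $h$. By Proposition~\ref{prop:test}, $h$ extends to $v$ within it.
\end{proof}

One might hope that admissibility excludes some ingredients of blueprints, such as circular blocks or the triangles in (Q). It excludes none.

\begin{proposition}\label{prop:occur}
For every mosaic $N$ there is a finite digraph $A$ such that $N$ is a union of parts of an admissible mosaic separated by $A$. If $N$ has no loops, then the larger mosaic can be chosen without loops.
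\end{proposition}

\begin{proof}
Let $X_1,\dots,X_n$ be the parts of $N$, and let $A$ be a directed path $a_1\to\dots\to a_r$ on $r=2n+5$ new vertices. Join $x\in X_i$ to $A$ by the single arcs $x\to a_i$ and $a_j\to x$ for $j\ne i$. For each $j\le r$ add a part $Z_j$. It is a copy of $K_\omega$ if $N$ has no loops, and a single vertex with a loop otherwise. Its vertices are not adjacent to $a_j$, and have double arcs to all other vertices. With the vertices of $A$ as further parts, this is a mosaic $M$.

Let $h$ be a local homomorphism of $M$ whose image contains $A$, and choose any preimages $x_j$ of the $a_j$. If $|j-k|\ge2$, then $x_j$ and $x_k$ are not adjacent. So each $x_j$ has at least $2n+2$ non-neighbours among the $x_k$, and it lies in no $Z_l$. Suppose that $x_j\in N$. Then these non-neighbours lie in $N$ as well, and $n+1$ of them have indices of equal parity. They are pairwise non-adjacent, which (M1) forbids. Hence $h^{-1}(A)=A$, and $h$ fixes the path $A$ pointwise.

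The sets of arcs to and from $A$ of the parts $X_i$ and $Z_j$ are pairwise incomparable. So $h$ preserves parts. Thus $M$ is separated by $A$, and $h$ extends to an automorphism.

If the image of a local homomorphism omits some $a_j$, then any further vertex can be sent to $Z_j$, outside the image if $Z_j$ is infinite. So $M$ is HH.
\end{proof}

We can now solve Lachlan's problem for HH digraphs.

\begin{theorem}\label{thm:decide}
There is an algorithm that, given finite sets $\cA$ and $\cB$ of finite digraphs, decides whether some countable HH digraph contains all members of $\cA$ and no member of $\cB$ as subgraphs. If there is such a digraph, it returns a blueprint of one.
\end{theorem}

\begin{proof}
Let $r$ be the total number of vertices in the members of $\cA$ and $\cB$. Suppose that there is a solution. Apply Theorem~\ref{thm:main} to a set of at most $r$ vertices that contains all members of $\cA$. This gives a solution $M$ that is an admissible mosaic with $n\le r+2\cdot4^r$ parts.

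Put $s_0=\max\{n,4,r\}$ and $s_{i+1}=n(s_i+1)+1$. For some $i\le n$, no part has its size in the interval $(s_i,s_{i+1}]$. In the blueprint, replace all finite complete parts of size greater than $s_i$ by $K_\omega$. The new mosaic $M'$ has the same allowed configurations as $M$ on at most $s_{i+1}$ vertices. Its parameter $b$ is at most $s_i+1$, so its admissibility depends only on these configurations. As $M$ is HH, $M'$ is admissible. It is again a solution, since $r\le s_{i+1}$.

It therefore suffices to inspect, for each $n\le r+2\cdot4^r$, the finitely many blueprints with $n$ parts whose finite parts have size at most $s_n$.
\end{proof}

\section{Polymorphism homogeneous digraphs}\label{sec:PH}

The power $\Gamma^k$ of $\Gamma=(V,E)$ has vertex set $V^k$, and its arcs are the pairs that are arcs in every coordinate. Using the projections and the diagonal, we see that $\Gamma$ is PH exactly if every homomorphism from a finite subgraph of some $\Gamma^k$ to $\Gamma$ extends to any further vertex.

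Let $L$ be the set of vertices with a loop. For $W\in\{V,L\}$ and $p+q\ge1$ put
\[
R^W_{p,q}=\{(x_1,\dots,x_p,y_1,\dots,y_q)\mid \exists w\in W\colon \{x_1,\dots,x_p\}\to w\to\{y_1,\dots,y_q\}\}.
\]
An \emph{atom} is a formula $z_i=z_j$ or $z_i\to z_j$, where $i=j$ is permitted. A relation is \emph{atomic} if it is defined by a conjunction of atoms, possibly the empty one. The following is the case of digraphs of the quantifier elimination criterion of Pech and Pech \cite{PP15}.

\begin{lemma}\label{lem:QE}
A countable digraph is PH if and only if every non-empty $R^W_{p,q}$ is atomic.
\end{lemma}

\begin{proof}
Let $\Gamma$ be PH and $R=R^W_{p,q}\ne\emptyset$. Choose $t_1,\dots,t_k\in R$, with $k\ge1$, such that each atom that fails somewhere on $R$ fails on some $t_i$. Together they form a tuple $t$ of vertices of $\Gamma^k$, and their witnesses form a vertex $v$. If a tuple $s$ satisfies all atoms valid on $R$, then $t\mapsto s$ is a homomorphism. The image of $v$ under an extension shows that $s\in R$.

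Conversely, let $h$ be a homomorphism from a finite subgraph of $\Gamma^k$ to $\Gamma$, and let $v$ be a further vertex. Put $W=L$ if $v$ has a loop, and $W=V$ otherwise. Let $t$ list the $p$ in-neighbours and then the $q$ out-neighbours of $v$ in the domain of $h$. If $p+q=0$, send $v$ anywhere in $W$. Otherwise each coordinate of $t$ lies in $R^W_{p,q}$. So $t$ satisfies the defining atoms of this relation, and so does $h(t)$. A witness for $h(t)$ is a suitable image of $v$.
\end{proof}

Write $W^\dn=R^W_{1,0}$ for the set of vertices with an arc to $W$, and $W^\up=R^W_{0,1}$ for the set of those with an arc from $W$. Suppose that both sets belong to $\{V,L\}$. We then call $W$ \emph{full} if for all finite, possibly empty, sets $X\subseteq W^\dn$ and $Y\subseteq W^\up$ there is $w\in W$ with $X\to w\to Y$. We call $W$ \emph{interpolating} if such a $w$ exists whenever, in addition, $X\to Y$.

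\begin{theorem}\label{thm:PH}
A countable digraph $(V,E)$ is PH if and only if one of the following holds:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $E$ is the graph of a permutation $\sigma$ of $V$ with $\sigma^2=\id$ or $\sigma^3=\id$;
\item $E$ is an equivalence relation on a possibly empty subset of $V$;
\item $V$ is full, and $L$ is empty or full;
\item $E$ is transitive, $V$ is interpolating, and $L$ is empty or interpolating.
\end{enumerate}
\end{theorem}

\begin{proof}
In each case the non-empty relations $R^W_{p,q}$ are atomic. In (1) they say that the $x_i$ are equal, that the $y_j$ are equal, that $y_j=x_i$ or $y_j\to x_i$ respectively, and that all entries lie in $W$. In (2) they say that any two entries, equal or not, form an arc. In (3) they say that $x_i\in W^\dn$ and $y_j\in W^\up$. In (4) they say in addition that $x_i\to y_j$.

Conversely, let the digraph be PH. We may assume $E\ne\emptyset$. For non-empty $W\in\{V,L\}$, Lemma~\ref{lem:QE} gives $W^\dn,W^\up\in\{V,L\}$. Put
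\[
U_W=R^W_{2,0},\qquad D_W=R^W_{0,2},\qquad P_W=R^W_{1,1}.
\]
Suppose that every vertex of $W$ has an in-neighbour and an out-neighbour, as is the case for $W=L$. Then these three relations are the binary projections of the $R^W_{p,q}$. An atomic relation is determined by its projections onto at most two coordinates. For such $W$ we conclude the following.
\begin{enumerate}[label=($\ast$)]
\item If $U_W=(W^\dn)^2$ and $D_W=(W^\up)^2$, then finite sets $X\subseteq W^\dn$ and $Y\subseteq W^\up$ admit $w\in W$ with $X\to w\to Y$ exactly if $X\times Y\subseteq P_W$.
\end{enumerate}

\smallskip\noindent\textbf{Claim.} If $L\ne\emptyset$, then $U_L=(L^\dn)^2$ and $D_L=(L^\up)^2$, or else $L^\dn=L^\up=L$ and $E$ induces an equivalence relation on $L$.

The symmetric relation $U_L$ contains $(x,x)$ and $(x,w)$ whenever $x\to w\in L$. If $L^\dn\ne L$, we can take $x\notin L$. Then no non-trivial atom holds on $U_L$, and $U_L=V^2$. If $L^\dn=L$ and $U_L\neq L^2$, then one of the atoms $x=y$, $x\to y$, $y\to x$ holds on $U_L$. So $U_L=E\cap L^2$, and this is an equivalence relation on $L$ with at least two classes. The same alternative holds for $D_L$. Two inequivalent vertices of $L$ would lie in neither $U_L$ nor $D_L$, so the exceptional cases occur together. The claim follows.

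\smallskip\noindent\textbf{Case 1.} $V^\dn=L$ or $V^\up=L$. Reversing all arcs if necessary, assume the former. Every arc starts in $L$, so $L^\dn=V^\dn$, $L^\up=V^\up$ and $P_L=E\circ E\supseteq E$. The second alternative of the claim gives (2), so assume the first. If $P_L=L^\dn\times L^\up$, then ($\ast$) shows that $L$ is full, and hence so is $V$. Otherwise one of the atoms $x=y$, $x\to y$, $y\to x$ holds on $P_L$. Each of them implies $P_L=E$, the last because it makes $E$ symmetric. So $E$ is transitive, and ($\ast$) gives (4).

\smallskip\noindent\textbf{Case 2.} $V^\dn=V^\up=V\ne L$. Then $|V|\ge2$. The relations $U_V$ and $D_V$ are reflexive and some vertex has no loop, so each of them is equality or $V^2$. The relation $P_V$ has domain and range $V$. So either $P_V=V^2$, or one of $x=y$, $x\to y$, $y\to x$ holds on $P_V$.

If $U_V$ is equality, then each vertex has exactly one in-neighbour. It cannot be the same for all vertices, since $V^\dn=V$. So $D_V$ is equality too. The converse is symmetric. In this situation $E$ is the graph of a permutation $\sigma$, and $P_V$ is the graph of $\sigma^2$. The three atoms give $\sigma^2=\id$, $\sigma=\id$ and $\sigma^3=\id$, so (1) holds.

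Now let $U_V=D_V=V^2$. If $L\ne\emptyset$, a common out-neighbour of a vertex in $L$ and a vertex outside $L$ yields an arc between $L$ and $V\setminus L$. Then the first alternative of the claim holds.

Suppose that $P_V=V^2$. Then $V$ is full by ($\ast$). If $L\ne\emptyset$, take $X=Y$ to consist of a vertex in $L$ and a vertex outside $L$. Fullness yields a double arc between some $u\notin L$ and some $w\in L$. So $P_L$ contains $(u,u)$ and $(u,w)$, which gives $P_L=V^2$. Thus (3) holds.

Suppose that $P_V\neq V^2$. The atom $x=y$ fails on $P_V$, since two distinct vertices have a common out-neighbour and this has an out-neighbour. The atom $y\to x$ fails too. Indeed, take $x\notin L$, an arc $x\to y$, and a common out-neighbour $w$ of $x$ and $y$. That atom would give first $w\to x$ and then $x\to x$. Hence $P_V=E$. So $E$ is transitive and $V$ is interpolating.

If $L\neq\emptyset$, then $P_L\subseteq E$ contains an arc between $L$ and $V\setminus L$. Its ends are distinct, and by transitivity it is a single arc. Hence $P_L=E\cap(L^\dn\times L^\up)$, and ($\ast$) gives (4).
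\end{proof}

\begin{remark}
For simple graphs, families (1), (2) and (3) give the perfect matchings, the edgeless graphs, and the graphs in which every finite set has a common neighbour, as in \cite{PP15}. For loopless oriented graphs, families (1), (2) and (4) give the disjoint unions of copies of $C_3$, the graphs without arcs, and the extensions of the countable universal homogeneous strict poset, as in \cite{PPP}.
\end{remark}

\section{Discussion}\label{sec:disc}

A mosaic separated by the empty set has a single part. So the countable HH digraphs, up to homomorphism equivalence, are a vertex with a loop, the complete digraphs $K_m$ for $1\le m\le\omega$, and $C_3$, $\bQ$, $S(2)$, $T^\infty$. The oriented graphs among these are the five cores of \cite{PPP}. Theorem~\ref{thm:main} is the corresponding statement over an arbitrary finite set. It carries more information, because the set can be chosen to contain any given local homomorphism.

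For some relations most of Section~\ref{sec:mosaics} is not needed. In a reflexive digraph all parts are single vertices, so the $A$-core is a finite retract. In a symmetric digraph there are neither mixed parts nor tournaments with an arc. The difficulty comes from single arcs between loopless vertices. Proposition~\ref{prop:occur} shows that it is real: any classification of HH digraphs over finite sets must account for all mosaics, including those that come from the multipartite graphs of \cite{JTS}.

It is instructive to compare this with Cherlin's classification of homogeneous oriented graphs \cite{Cher}. That list has continuum many members, since infinitely many tournaments can be forbidden independently. Nothing of the kind happens in an $A$-core, where only finitely many configurations are minimally forbidden (Lemma~\ref{lem:bound}). There are only countably many admissible mosaics. The continuum many ages of HH oriented graphs found in \cite{PPP} appear only as $A$ grows. In particular, for every $k$, each countable HH digraph has an HH subgraph that is given by a blueprint and has the same subgraphs on at most $k$ vertices.

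\section{Concluding remarks}\label{sec:concl}

Theorem~\ref{thm:main} does not list isomorphism types, and it leaves the finite test of admissibility. For mosaics with singleton parts that test is the recognition of finite HH digraphs, so by \cite{RS} it has no polynomial-time replacement unless $\mathrm{P}=\mathrm{NP}$. We have not determined the complexity of the problem in Theorem~\ref{thm:decide}.

Proposition~\ref{prop:core} and its proof hold in every finite relational signature. They reduce the study of HH structures to that of certain homogeneous structures with finitely many constants. What is special to one binary relation is that at most two joins can be incomparable, and Lemmas~\ref{lem:dense} and~\ref{lem:square} depend on this. For several binary relations, or for one ternary relation, an explicit catalogue will need further ideas.

\end{document}
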